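# Exotic $E_{11}$ branes as membrane molecules at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed-form group element, with any number of angles, that solves the $E_{11}$ brane sigma model even when its constituents generate an affine or hyperbolic algebra. We then settle, within this model, Cook's conjecture that the generators of $E_{11}$ describe bound states of membranes. Every positive real root with an odd number of time indices is joined to the M2 brane by exact half-BPS solutions. No imaginary root is half-BPS by itself, yet each is excited in some bound state. The conjectured family with $l-1$ angles at level $l$ does not exist in general: the static bound states up to level $l$ form a space of dimension $\sqrt{4960\,l/3}+O(\log l)$.

## 1 Introduction

Besides the wave, the membrane, the fivebrane and the monopole, M-theory has half-BPS solutions that carry several of these charges at once. The dyonic membrane [1] and the transversely boosted branes [2] are the familiar examples. Each depends on one harmonic function and on an angle that mixes the constituents.

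The conjectured symmetry $E_{11}$ [3] encodes a single brane in a group element built from one real root [4]. This element is a null geodesic of the brane sigma model [5]. Cook [6] proposed a two-parameter element for a pair of roots with inner product $-1$, and used it to read several exotic branes as bound states. He conjectured that all generators of $E_{11}$, including null and imaginary ones, describe "membrane molecules". At level $l$ he expected one harmonic function and $l-1$ angles.

Houart, Kleinschmidt and Lindman Hörnlund [7] derived such solutions from the sigma model for $SL(3)$ and $SL(4)$ subgroups. They also showed that these solutions are $K(E_{10})$ rotations of elementary branes. That idea is our starting point. Embeddings of finite type were catalogued in [8]. Single real roots of $E_9$ were treated in [9], and $SL(3)$ bound states of dual gravitons in [10]. The null-root solution of [11] breaks supersymmetry. To our knowledge, all explicit bound states in this programme lie in finite-dimensional subalgebras, and the conjecture has remained open.

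Sections 2 and 3 set up the algebra and the model. In section 4 we take one electric root $\gamma_0$ and any number of magnetic roots $\gamma_j$, with pairwise non-positive inner products. We prove that

$$V=\prod_{j=0}^{r}N_j^{H_{\gamma_j}/2}\;e^{A_rY_r}\cdots e^{A_0Y_0},\qquad N_j=\cos^2\theta_j+\sin^2\theta_j\prod_{i<j}N_i^{-\gamma_i\cdot\gamma_j}\tag{1.1}$$

is an exact solution. Here $N_0$ is harmonic, and $A_j$, $Y_j$ are given explicitly. In section 5 we treat all roots. We decompose every real root of positive level into membranes, construct all static bound states, count their angles, and determine the role of the imaginary roots.

All results concern the sigma model. We do not claim new solutions of eleven-dimensional supergravity.

## 2 The $E_{11}$ algebra and its temporal involution

As in [6], the simple roots are $\alpha_i=e_i-e_{i+1}$ for $i\le10$, and $\alpha_{11}=e_9+e_{10}+e_{11}$. A root $\beta=\sum c_ie_i$ has level $l=\frac13\sum c_i$, and

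$$\beta\cdot\beta'=\sum_i c_ic_i'-ll',\qquad H_\beta=\sum_i\left(c_i-\tfrac l3\right)K^i{}_i .$$

Let $T$ be the anti-involution that fixes the Cartan subalgebra $\mathfrak h$ and exchanges the Chevalley generators $E_i$ and $F_i$. For a real root we put $F_\beta=E_\beta^T$ and normalise $[E_\beta,F_\beta]=H_\beta$. This fixes $E_\beta$ up to a sign, which distinguishes brane from anti-brane.

We take $x^1$ to be time, so the number $c_1$ of time indices is also the coefficient of $\alpha_1$. A root is *electric* if $c_1$ is odd and *magnetic* if $c_1$ is even. The level-one roots $e_a+e_b+e_c$ are the *membranes*: M2 if electric and S2 if magnetic. On the root space $\mathfrak g_\beta$ define $x^\#=(-1)^{c_1}x^T$. The temporal involution is $x\mapsto-x^\#$, and $\mathfrak p=\{x:x^\#=x\}$.

Let $G$ be the real Kac-Moody group generated by the $\exp(tE_\beta)$ with $\beta$ real, and let $\mathcal K=\{k\in G:k^\#k=1\}$. For a magnetic real root $\gamma$, $\mathcal K$ contains the rotations

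$$r_\gamma(\theta)=\exp\theta(E_\gamma-F_\gamma).$$

We abbreviate $r_{\alpha_i}$ to $r_i$. We use the following standard facts [12, 13].

- The fundamental modules $L(\Lambda_i)$ and the root spaces carry positive definite forms $\langle\,,\rangle$, with $T$ acting as the adjoint.
- The positive unipotent group factorises as $U_+=\exp(\mathbb RE_i)\ltimes U^i$, and the $SL(2)$ of $\alpha_i$ normalises $U^i$.
- The Bruhat decomposition holds for both Borel subgroups $B_\pm$. Given a reduced word for $w$, the cell $BwB/B$ is parametrised bijectively by products of representatives of the $Bs_iB/B$. For a standard parabolic $P$, the same holds for $BwP/P$ when $w$ is minimal in its coset.

## 3 $E_{11}$ and the elementary half-BPS solutions

### 3.1 Single branes

For a curve $V(\xi)$ in $G$, write $\partial_\xi VV^{-1}=\mathcal P+\mathcal A$ with $\mathcal P\in\mathfrak p$ and $\mathcal A^\#=-\mathcal A$. The equations of the brane sigma model are [5, 7]

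$$\partial_\xi\mathcal P=[\mathcal A,\mathcal P],\qquad(\mathcal P|\mathcal P)=0 .\tag{3.1}$$

The element $M=V^\#V$ obeys $M^{-1}\partial_\xi M=2V^{-1}\mathcal PV$. So (3.1) says that $M^{-1}\partial_\xi M$ is constant and null.

Let $N=1+q\xi$ be a harmonic function. For an electric real root $\beta$ put

$$V_\beta=N^{H_\beta/2}\exp\big((1-N^{-1})E_\beta\big).$$

This is the inverse of the group element of [4]. Multiplying $2\times2$ matrices gives

$$V_\beta^\#V_\beta=e^{(N-1)Q_\beta},\qquad Q_\beta=H_\beta+E_\beta-F_\beta .$$

The *charge* $Q_\beta$ is null, and $\mathrm{ad}\,Q_\beta$ is locally nilpotent. For constant $k\in\mathcal K$ and any $k'(\xi)\in\mathcal K$, the curve

$$V=k'^{-1}V_\beta\,k\tag{3.2}$$

therefore solves (3.1), with charge $\mathrm{Ad}(k^{-1})Q_\beta$. Following [7], we call a solution *half-BPS* if its charge lies in the $\mathcal K$-orbit of an M2 charge. Spatial rotations relate all M2 roots and both signs.

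### 3.2 Restoring the Borel gauge

To read off the fields, $V$ must be in *Borel gauge*. This means $V=t\,u$, with $t\in\exp\mathfrak h$ and $u$ a product of exponentials of positive generators. If $t=\exp\sum\phi_iK^i{}_i$, the vielbein is triangular with diagonal entries $e^{-\phi_i}$.

We restore this gauge one rotation at a time. Let $\gamma$ be magnetic and real, and let $\mathrm{Ad}(t)E_\gamma=\eta E_\gamma$. Write $C=\cos\theta$ and $S=\sin\theta$. Then

$$t\,e^{AE_\gamma}\,r_\gamma(\theta)=r_\gamma(\theta')\;t\,\tilde N^{H_\gamma/2}\,e^{A'E_\gamma},\tag{3.3}$$

where

$$\tilde N=(C-AS)^2+\frac{S^2}{\eta^{2}}>0,\qquad A'=\frac{(C-AS)(S+AC)-CS\eta^{-2}}{\tilde N},$$

$$(\cos\theta',\sin\theta')=\tilde N^{-1/2}\,(C-AS,\;S/\eta).\tag{3.4}$$

To see this, note that $t$ is $\eta^{H_\gamma/2}$ times a factor commuting with the $SL(2)$ of $\gamma$. In that $SL(2)$ the left side of (3.3) is

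$$\begin{pmatrix}\sqrt\eta\,(C-AS)&\sqrt\eta\,(S+AC)\\-S/\sqrt\eta&C/\sqrt\eta\end{pmatrix}.$$

Gram-Schmidt orthogonalisation of the columns gives (3.4).

## 4 Composite solutions with any number of constituents

### 4.1 The dyonic membrane

Take $\gamma_0=e_1+e_2+e_3$ and $\gamma_1=e_4+e_5+e_6$. Multiply $V_{\gamma_0}$ on the right by $r_{\gamma_1}(\theta)$, and use (3.3) with $A=0$ and $\eta^{-2}=N$. The result is

$$V=N^{H_{\gamma_0}/2}N_1^{H_{\gamma_1}/2}\exp\Big(\tfrac{CS(1-N)}{N_1}E_{\gamma_1}\Big)\exp\Big((1-N^{-1})\big(CE_{\gamma_0}-S[E_{\gamma_1},E_{\gamma_0}]\big)\Big),$$

with $N_1=C^2+S^2N$. This is the two-parameter solution of [6, 7]. It runs from the M2 brane at $\theta=0$ to the M5 brane at $\theta=\pi/2$. The step used only $[F_{\gamma_1},E_{\gamma_0}]=0$, so it can be repeated.

### 4.2 The general group element

**Theorem 1.** *Let $\gamma_0$ be an electric and $\gamma_1,\dots,\gamma_r$ magnetic positive real roots, with $\gamma_i\cdot\gamma_j\le0$ for $i\ne j$. They need not be linearly independent. Put $N_0=N$ and $A_0=1-N^{-1}$. For $j\geq1$, with $C_j=\cos\theta_j$ and $S_j=\sin\theta_j$, put*

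$$\Pi_j=\prod_{i<j}N_i^{-\gamma_i\cdot\gamma_j},\qquad N_j=C_j^2+S_j^2\Pi_j,\qquad A_j=\frac{C_jS_j(1-\Pi_j)}{N_j}.$$

*For $0\le j\le r$ let $Y_j=R_r\cdots R_{j+1}E_{\gamma_j}$. Here $R_j$ acts on a vector $Z$ of weight $\mu$ by*

$$R_jZ=\sum_{p=0}^{m}\frac{C_j^{\,m-p}(-S_j)^p}{p!}\,(\mathrm{ad}E_{\gamma_j})^pZ,\qquad m=-\mu\cdot\gamma_j .\tag{4.1}$$

*Then (1.1) is in Borel gauge, is regular for all $N>0$, and solves (3.1). Its charge is in the $\mathcal K$-orbit of $Q_{\gamma_0}$.*

*If every $\theta_j$ is $0$ or $\pi/2$, then $V=V_\beta$. The root $\beta$ is obtained from $\gamma_0$ by applying in order the reflections $s_{\gamma_j}$ with $\theta_j=\pi/2$.*

*Proof.* Let $\mathfrak n_j$ be the subalgebra generated by $E_{\gamma_0},\dots,E_{\gamma_j}$. It consists of positive generators.

For $i\ne j$ we have $(\gamma_i-\gamma_j)^2\ge4$, so $[F_{\gamma_j},E_{\gamma_i}]=0$. Hence each weight vector $Z\in\mathfrak n_{j-1}$ is a lowest weight vector of spin $m/2$ for the $SL(2)$ of $\gamma_j$. On such a vector $\mathrm{Ad}\,r_{\gamma_j}(-\theta_j)$ is given by (4.1). In particular it maps $\mathfrak n_{j-1}$ into $\mathfrak n_j$.

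Suppose that $V_{j-1}=t\,u$ has the stated form for the roots up to $\gamma_{j-1}$, so that the exponents in $u$ lie in $\mathfrak n_{j-1}$. Write

$$V_{j-1}\,r_{\gamma_j}(\theta_j)=\big[t\,r_{\gamma_j}(\theta_j)\big]\,\big[r_{\gamma_j}(-\theta_j)\,u\,r_{\gamma_j}(\theta_j)\big].$$

The second bracket is $u$ with $R_j$ applied to each exponent. To the first bracket apply (3.3) with $A=0$ and $\eta^{-2}=\Pi_j$. It becomes $r_{\gamma_j}(\theta_j')\,t\,N_j^{H_{\gamma_j}/2}e^{A_jE_{\gamma_j}}$. Removing the left factor gives $V_j$ in the stated form. By induction $V$ is of the type (3.2), and every $N_j$ is positive for $N>0$.

Finally suppose that $V_{j-1}=V_\beta$. At $\theta_j=0$ nothing changes. At $\theta_j=\pi/2$ we have $A_j=0$, $N_j=N^{-\beta\cdot\gamma_j}$ and $R_jE_\beta=\pm E_{s_{\gamma_j}\beta}$. So $V_j=V_{s_{\gamma_j}\beta}$. ∎

Sets of roots with non-positive products generate the regular subalgebras of [14]. For membranes the condition says that any two share at most one index, as in the configurations of [15].

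### 4.3 The $M5_3$ brane and beyond

Add $\gamma_2=e_7+e_8+e_9$ to the pair of section 4.1. The three membranes are the simple roots of the affine algebra $A_2^{(1)}$. Theorem 1 gives

$$N_1=C_1^2+S_1^2N,\qquad N_2=C_2^2+S_2^2NN_1 .$$

Writing $E_{(210)}=[E_{\gamma_2},[E_{\gamma_1},E_{\gamma_0}]]$ and so on,

$$Y_0=C_1C_2E_{(0)}-S_1C_2^2E_{(10)}-C_1S_2E_{(20)}+S_1S_2C_2E_{(210)}-\tfrac12S_1S_2^2E_{(2210)} .\tag{4.2}$$

The four corners of the square of angles are the M2 brane, two M5 branes and the level-four root $\gamma_0+\gamma_1+2\gamma_2$. This last root is the $M5_3$ brane of [6].

Two features are absent from the ansatz of [6]. The function $N_2$ is quadratic in $N$, so it is not harmonic. Also $E_{(210)}$ belongs to a null root, and it is present throughout the interior of the square.

A fourth membrane $\gamma_3=e_2+e_{10}+e_{11}$ makes the algebra hyperbolic. Then $N_3=C_3^2+S_3^2N_1N_2$, and the far corner is the level-seven root $\gamma_0+\gamma_1+2\gamma_2+3\gamma_3$.

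Polynomial functions also occur in the Toda-type brane solutions of [16]. Those have one gauge field for each simple root, and no fields for the commutators.

## 5 The exotic roots as membrane molecules

### 5.1 Real roots

**Theorem 2.**

*(a) Every real root $\beta$ of level $l\ge2$ is a sum of two real roots of positive level. Hence $\pm E_\beta$ is a nested commutator of $l$ membrane generators, and each bracket in it closes on an $\mathfrak{sl}(3)$.*

*(b) For every positive electric real root $\beta$, the solution $V_\beta$ is half-BPS. It is joined to an M2 brane by a path of Borel-gauge solutions that are regular for all $N>0$. Each segment of the path is the case $r=1$, $\gamma_0\cdot\gamma_1=-1$ of Theorem 1.*

*Proof.* (a) We use an elementary Coxeter group argument, for which we claim no priority. Permutations of the indices lie in the Weyl group and preserve the level. So we may assume $\beta\cdot\alpha_i\le0$ for $i\le10$.

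Choose $w$ of minimal length such that $\beta=w\alpha_i$ for some $i$. Since $l\geq2$, we have $w\ne1$. So $w\alpha_j<0$ for some $j$, and $j\ne i$ because $\beta>0$.

If $\alpha_i\cdot\alpha_j=0$, then $ws_j$ is shorter and also sends $\alpha_i$ to $\beta$. Therefore $\alpha_i\cdot\alpha_j=-1$.

If $ws_j\alpha_i=w(\alpha_i+\alpha_j)$ were negative, then $ws_js_i$ would be shorter still. But $ws_js_i\alpha_j=\beta$, which contradicts minimality. Thus

$$\beta=w(\alpha_i+\alpha_j)+(-w\alpha_j)$$

is a sum of two positive real roots in a conjugate of a standard $A_2$. Each summand has product $+1$ with $\beta$. Positive roots of level zero have non-positive product with $\beta$, so both summands have positive level. Induction on the level gives the nested commutator.

(b) If $\beta$ is electric of level $l\geq2$, exactly one summand in (a) is electric. Call it $\gamma_0$ and call the other $\gamma_1$. Theorem 1 joins $V_{\gamma_0}$ to $V_\beta$, and the choice $\theta_1=\pm\pi/2$ gives either sign of $E_\beta$. The level of $\gamma_0$ is lower than $l$, so repeating the step ends at an M2 root.

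A positive electric root of level zero is a wave $e_1-e_a$. One step with the S2 root $e_a+e_b+e_c$ joins it to an M2 root. ∎

One cannot always remove the membranes one at a time. Consider

$$\zeta_n=e_1+(n^2-1)e_3+(n^2+2n)e_4+(n^2+n)(e_5+\dots+e_{11}),\qquad l=3n(n+1).\tag{5.1}$$

Section 5.3 shows that these are real roots. The root $\zeta_2$ has level 18 and coefficients $(1,0,3,8,6,\dots,6)$. For a membrane $\gamma$, the difference $\zeta_2-\gamma$ can be real only if $\zeta_2\cdot\gamma=1$. That needs three coefficients adding to 19, and no three do.

### 5.2 The static bound states

The molecules of [6] have one timelike constituent, so their roots have $c_1=1$. We call real roots with $c_1=1$ *static*. Let $G_{10}$ and $W_{10}$ be the group and Weyl group of $\alpha_2,\dots,\alpha_{11}$. Let $K_{10}\subset\mathcal K$ be generated by $r_2,\dots,r_{11}$.

The static roots form the orbit $W_{10}\alpha_1$. To see this, reduce the height by reflections in $W_{10}$ until $\beta\cdot\alpha_i\le0$ for all $i\ge2$. Then

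$$2=\beta^2\le\beta\cdot\alpha_1=2-\Lambda_2\cdot\beta .$$

So $\alpha_2$ is absent from $\beta$. The support of a root is connected, hence $\beta=\alpha_1$.

A *static bound state* is a solution with charge $\mathrm{Ad}(k^{-1})Q_{\alpha_1}$ for some $k\in K_{10}$. It is determined by $X=\mathrm{Ad}(k^{-1})E_1$, because

$$Q=[X,X^T]+X-X^T .$$

This definition includes the solutions of Theorem 1 with $c_1(\gamma_0)=1$ and $c_1(\gamma_j)=0$ for $j\geq 1$. It also agrees with the usual quadratic half-BPS constraint on the particle multiplet. Indeed, by the Iwasawa decomposition and the Peterson-Kac theorem [17], these $X$ are exactly the unit vectors with $c_1=1$ for which $X\otimes X$ lies in the $E_{10}$-module generated by $E_1\otimes E_1$.

For a static root $\beta$, let $d=d(\beta)$ be the minimal length of $w\in W_{10}$ with $w\alpha_1=\beta$. Fix a reduced word $w=s_{i_d}\cdots s_{i_1}$ and put

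$$k_j=r_{i_1}(\theta_1)\cdots r_{i_j}(\theta_j),\qquad k(\theta)=k_d .$$

With $v_i$ the unit highest weight vector of $L(\Lambda_i)$, define the finite sums

$$\tau_i^{(j)}=\langle k_jv_i,N^{H_1}k_jv_i\rangle,\qquad\sigma_i^{(j)}=\langle k_jv_i,N^{H_1}k_jF_iv_i\rangle ,$$

where $H_1=H_{\alpha_1}$. Write $\tau_i=\tau_i^{(d)}$.

**Theorem 3.**

*(a) In every static bound state, $X$ has a unique highest weight $\beta$, and $\beta$ is a static root. Up to the sign of $X$, the states with given $\beta$ are parametrised bijectively by $\theta\in(0,\pi)^{d(\beta)}$ through $k=k(\theta)$.*

*(b) For all $N>0$ the solution in Borel gauge is $V=k(\theta')^{-1}V_{\alpha_1}k(\theta)$. The angles $\theta'_j\in(0,\pi)$ are*

$$\cot\theta'_j=\frac{\tau_i^{(j-1)}\cot\theta_j-\sigma_i^{(j-1)}}{\prod_{n\sim i}\big(\tau_n^{(j-1)}\big)^{1/2}},\qquad i=i_j ,\tag{5.2}$$

*where $n$ runs over the neighbours of $i$ in the Dynkin diagram. The Cartan part of $V$ is $\prod_i\tau_i^{H_{\alpha_i}/2}$.*

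*(c) Each $\tau_i$ is a polynomial in $N$ of degree $\Lambda_i\cdot\beta$. Its coefficients are non-negative and add up to one.*

*Proof.* (a) The line $\mathbb RE_1$ is stabilised by the parabolic $P\supset B_-$ of $G_{10}$ with Weyl group $W_9=\langle s_3,\dots,s_{11}\rangle$. A vector in $B_-wP\cdot E_1$ is a non-zero multiple of $E_{w\alpha_1}$ plus terms of lower weight.

The weight $\alpha_1$ is antidominant for $W_{10}$, so its stabiliser is $W_9$. Thus distinct cells have distinct highest weights, and $P$ is the full stabiliser of the line. The rotations $r_i(-\theta)$ with $0<\theta<\pi$ represent $B_-s_iB_-/B_-$. The Bruhat parametrisation now gives the claim, since $X$ has unit norm.

(b) Suppose that $V_{j-1}=k'^{-1}V_{\alpha_1}k_{j-1}$ is in Borel gauge. With $i=i_j$, write it as $t\,e^{AE_i}u$, where $u\in U^i$. The rotation $r_i(\theta_j)$ normalises $U^i$. So (3.3) restores the gauge, with $\cot\theta_j'=\eta(\cot\theta_j-A)$.

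To find $\eta$ and $A$, evaluate $M=V_{j-1}^\#V_{j-1}$ in two ways. From the Borel form,

$$\langle v_n,Mv_n\rangle=t^{2\Lambda_n},\qquad\langle v_i,MF_iv_i\rangle=A\,t^{2\Lambda_i}.$$

On the other hand $M=k_{j-1}^{-1}e^{-A_0F_1}N^{H_1}e^{A_0E_1}k_{j-1}$, with $A_0=1-N^{-1}$. The generator $E_1$ annihilates $k_{j-1}v_n$ and $k_{j-1}F_iv_i$, because their weights differ from the highest weight only by roots of $E_{10}$. So the same matrix elements equal $\tau_n^{(j-1)}$ and $\sigma_i^{(j-1)}$.

Therefore $A=\sigma_i/\tau_i$ and $\eta=\tau_i\prod_{n\sim i}\tau_n^{-1/2}$, all evaluated at step $j-1$. This gives (5.2). The same calculation at step $d$ gives the Cartan part.

(c) Decomposing $kv_i$ into weights gives

$$\tau_i=\sum_\mu\|(kv_i)_\mu\|^2N^{\mu\cdot\alpha_1}.$$

Lowering a weight by a positive root of $E_{10}$ cannot decrease $\mu\cdot\alpha_1$. So all exponents are non-negative integers. Since $k\in B_+w^{-1}B_+$, the vector $kv_i$ has a non-zero component of weight $w^{-1}\Lambda_i$, and its other weights are higher. The degree is therefore $w^{-1}\Lambda_i\cdot\alpha_1=\Lambda_i\cdot\beta$. ∎

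Angle coordinates on Schubert cells are classical (see [13, 18]). What Theorem 3 adds is their use to solve the sigma model at every level.

Part (c) makes one aspect of the molecule picture exact. Among the $H_{\alpha_i}$, only $H_{\alpha_{11}}$ has non-zero trace in $\mathfrak{gl}(11)$, and that trace is $-\frac23$. The degree of $\tau_{11}$ is the level $l$ of $\beta$. Hence

$$\sqrt{|\det g|}=\tau_{11}^{1/3}=\prod_{a=1}^{l}(1+q_a\xi)^{1/3}\tag{5.3}$$

for some non-zero complex numbers $q_a$. This is the volume element of exactly $l$ superposed membranes. We show next that their charges $q_a$ cannot be independent at high level.

### 5.3 Counting the angles

By Theorem 3, the static bound states whose charge has no component above level $l$ form finitely many cells. Their dimension is

$$D(l)=\max\{d(\beta):\beta\text{ static, of level at most }l\}.$$

**Theorem 4.** $D(l)=\sqrt{4960\,l/3}+O(\log l)$.

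*Proof.* Let $\Gamma$ be the $E_8$ lattice spanned by $\alpha_4,\dots,\alpha_{11}$. Its Weyl vector has $\rho^2=620$. Its highest root is $\vartheta=2e_4+e_5+\dots+e_{11}$, with $\rho\cdot\vartheta=29$. The level of $\lambda\in\Gamma$ is $\omega\cdot\lambda$, where $\omega$ is the fundamental weight of $E_8$ dual to $\alpha_{11}$, and $\omega^2=8$.

Put $\delta=e_3+\dots+e_{11}$ and $\delta'=\delta+\alpha_2$. These vectors are null, orthogonal to $\Gamma$, and exchanged by $s_2$. Also $\delta\cdot\delta'=-1$.

The vector $\delta-\alpha_1$ is orthogonal to $\alpha_2,\dots,\alpha_{11}$. So $w\alpha_1=\beta$ if and only if $w\delta=\nu$, where $\nu=\beta+\delta-\alpha_1$. Thus static roots correspond to primitive null roots of $E_{10}$, which were associated with branes in [19]. Write

$$\nu=a\delta'+b\delta+\lambda,\qquad\lambda\in\Gamma,\qquad\lambda^2=2ab,\qquad a,b\ge0 .$$

If $a=0$ then $\nu=\delta$. Otherwise put $x=\lambda/a$, so that $b=ax^2/2$.

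The group $W_9$ fixes $a$ and acts on $x$ as the affine Weyl group of $E_8$. The root $\alpha+p\delta$ has the wall $x\cdot\alpha=p$. The fundamental alcove is given by $x\cdot\alpha_i\le0$ for $i\ge4$ and $x\cdot\vartheta\ge-1$. In it $|x|=\mathrm{dist}(x,\Gamma)\le1$ [20].

*Upper bound.* We reduce $\nu$ to $\delta$ by the Euclidean algorithm (compare [20, 21]) and count the reflections used. Moving $x$ into the alcove takes one simple reflection for each separating wall. The number of such walls is at most

$$\sum_{\alpha>0}\big(|x\cdot\alpha|+1\big)\le2|\rho||x|+120 .$$

We then apply $s_2$, which exchanges $a$ and $b$, and repeat. Let $(a_k,x_k)$ be the successive values, and let $\epsilon_k=\mathrm{dist}(x_k,\Gamma)$. Then

$$a_{k+1}=\tfrac12\epsilon_k^2a_k\le\tfrac12a_k .$$

The process stops when $a_{\kappa+1}=0$. Since $\nu$ is primitive, $a_\kappa=1$, and so $\kappa\le\log_2a_0$. For $1\le k\le\kappa$ put $y_k=\sqrt{a_{k-1}/a_k}=\sqrt2/\epsilon_{k-1}\geq\sqrt2$. Then $|x_k|=\sqrt2\,y_k$ and $y_1\cdots y_\kappa=\sqrt{a_0}$. We obtain

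$$d(\beta)\le2|\rho|\Big(|x_0|+\sqrt2\sum_{k=1}^\kappa y_k\Big)+121(\kappa+1).\tag{5.4}$$

The level $L$ of $\nu$ exceeds that of $\beta$ by 3. It equals

$$L=3a+3b+\omega\cdot\lambda=\tfrac32\,a_0f^2,\qquad f=\sqrt{|x_0+\omega/3|^2+\tfrac{10}9}\;.$$

In particular $f>1$, $a_0\le L$ and $|x_0|\le f+1$. The point $-\omega/3$ lies in the alcove, so its squared distance from $\Gamma$ is $\frac89$. Hence $f\ge\sqrt2$ when $x_0\in\Gamma$. As $f$ is 1-Lipschitz in $x_0$, in general $f\ge\sqrt2-\epsilon_0$.

Suppose that $\kappa\ge1$, and let $z=y_2\cdots y_\kappa\ge1$. We use three inequalities.

- $\sum_{k\ge2}y_k\le z+\kappa$, because $y+y'\le yy'+1$ for $y,y'\ge1$.
- $f+\sqrt2\,y_1\le fy_1+2\sqrt2$, because $(f-\sqrt2)(y_1-1)\ge-\epsilon_0y_1=-\sqrt2$.
- $fy_1+\sqrt2\,z\le fy_1z+\sqrt2$, because $(fy_1-\sqrt2)(z-1)\ge0$.

Now $fy_1z=f\sqrt{a_0}=\sqrt{2L/3}$. So the bracket in (5.4) is at most $\sqrt{2L/3}+1+3\sqrt2+\sqrt2\,\kappa$. This bound also holds for $\kappa=0$. Therefore

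$$d(\beta)\le2\sqrt{620}\,\sqrt{2L/3}+O(\log L),$$

which is the required upper bound.

*Lower bound.* Take $a=1$ and a dominant $\lambda\in\Gamma$. The point $x=\lambda$ is a lattice translate of $0$, so $\nu\in W_9\delta'$. We obtain the static root

$$\beta_\lambda=\alpha_1+\alpha_2+\lambda+\tfrac12\lambda^2\delta,\qquad\text{of level }\tfrac32\lambda^2+\omega\cdot\lambda .$$

The walls separating $x$ from the alcove belong to the roots $\gamma=\alpha+p\delta$ with $\alpha>0$ and $0\le p<\lambda\cdot\alpha$. There are $2\rho\cdot\lambda$ of them, and each has $\beta_\lambda\cdot\gamma>0$.

If $w\alpha_1=\beta_\lambda$, then $\alpha_1\cdot w^{-1}\gamma>0$, which forces $w^{-1}\gamma<0$. So $w$ has length at least $2\rho\cdot\lambda$. Together with the algorithm above this gives

$$2\rho\cdot\lambda\le d(\beta_\lambda)\le2\rho\cdot\lambda+1 .\tag{5.5}$$

For $\lambda=j\rho$ the level is $930j^2+O(j)$, and $d\ge1240j$. Taking the largest $j$ allowed by $l$ gives $D(l)\ge1240\sqrt{l/930}-O(1)$. Since $1240^2/930=4960/3$, the bounds agree. ∎

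In the family expected in [6], $\beta$ is the only root of level $l$, and all other roots have lower level. Wherever the charge of $\beta$ is non-zero, such a family lies in the cell of $\beta$. It therefore has at most $d(\beta)$ independent angles. By Theorem 4, this is fewer than $l-1$ for all but finitely many static roots.

For a concrete case take $\lambda=n\vartheta$, for which $\beta_\lambda$ is the root $\zeta_n$ of (5.1). Then $d(\zeta_n)\le58n+1$ by (5.5). The root $\zeta_{19}$ has level 1140 and admits at most 1103 angles, where 1139 were expected.

### 5.4 Null and imaginary roots

**Theorem 5.**

*(a) Every vertex of the convex hull of the weights of a half-BPS charge is a real root.*

*(b) For a positive root $\beta$, there is a half-BPS charge in $\mathfrak h\oplus\mathfrak g_\beta\oplus\mathfrak g_{-\beta}$ if and only if $\beta$ is real and electric.*

*(c) The half-BPS charges span $\mathfrak p$. So every generator, real or imaginary, has a non-zero component in some half-BPS bound state.*

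*Proof.* (a) It is known that $\mathrm{ad}\,x$ is not locally nilpotent when $0\ne x\in\mathfrak g_\mu$ with $\mu$ imaginary (see [12, 22]). We recall why. For $v\in\mathfrak g_\gamma$, with $\gamma$ not proportional to $\mu$,

$$\|[x,v]\|^2=\|[x^T,v]\|^2-(\mu\cdot\gamma)\,\|x\|^2\|v\|^2 .$$

Choose $\gamma=\pm\alpha_i$ with $\mu\cdot\gamma<0$. Since $\mu^2\le0$, we have $\mu\cdot(\gamma+n\mu)<0$ for all $n\ge0$. So $(\mathrm{ad}\,x)^nv$ never vanishes.

Now let $Q$ be half-BPS, so that $\mathrm{ad}\,Q$ is locally nilpotent and $Q\notin\mathfrak h$. The weights of $Q$ are symmetric about $0$, so $0$ is not a vertex. Let $\mu$ be a vertex, with component $x$. For $v$ of weight $\gamma$, the component of $(\mathrm{ad}\,Q)^nv$ of weight $\gamma+n\mu$ is $(\mathrm{ad}\,x)^nv$. Hence $\mathrm{ad}\,x$ is locally nilpotent, and $\mu$ is real.

(b) Electric real roots are covered by Theorem 2, and imaginary roots are excluded by (a). For a magnetic real root, the charge would be a Cartan element plus a multiple of $E_\beta+F_\beta$. Such an element is diagonalisable, so it is not locally nilpotent unless it vanishes.

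(c) Let $\mathcal S$ be the span. It is stable under $\mathcal K$, and hence under each $\mathrm{ad}(E_i-E_i^\#)$. It contains $H_\beta\pm(E_\beta-F_\beta)$ for all waves and M2 roots. These roots span the root space, so $\mathfrak h\subset\mathcal S$. Commuting $E_i-E_i^\#$ with $\mathfrak h$ gives $E_i+E_i^\#\in\mathcal S$.

For a positive generator $x$,

$$[E_i-E_i^\#,\,x+x^\#]=[E_i,x]+[E_i,x]^\#+y+y^\#,\qquad y=-[E_i^\#,x],$$

and $y$ has lower height than $x$. Induction on the height gives $\mathcal S=\mathfrak p$. ∎

The null generator in (4.2) is a simple instance. It lies halfway between the real generators $E_{(10)}$ and $E_{(2210)}$, and its coefficient vanishes when either of theirs does.

## 6 Discussion

Within the brane sigma model, the conjecture of [6] now has a definite answer in three parts.

- It holds for every positive electric real root. The generator is assembled from $l$ membranes, and the solution is connected to the M2 brane through half-BPS bound states.
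- It holds for imaginary roots only in a weaker sense. They are excited in bound states, but they never form one by themselves. This is consistent with the broken supersymmetry found in [11].
- The expected hypercube of $l-1$ angles fails. The static states fill Schubert cells, and the largest of these grow as $\sqrt l$, although (5.3) still contains $l$ harmonic functions.

Two limitations should be stated. First, the count in Theorem 4 concerns static states, which are the ones considered in [6]. We have not counted the families with three or more time indices.

Second, the dictionary that turns geodesics into supergravity solutions is established only at low levels [7]. A geodesic involving higher roots need not solve the Einstein equations under that dictionary [10], and our results do not remove this obstruction. The element (1.1) and the angles (5.2) give exact solutions at every level against which an extended dictionary can be tested.
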